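\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\Pp}{\Pi^\perp}
\newcommand{\tn}{|\!|\!|}
\newcommand{\curl}{\operatorname{curl}}
\title{\bf On convergence of the lattice Boltzmann method for suspensions of rigid spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Ladd [J. Fluid Mech. 1994] coupled the lattice Boltzmann method to freely moving particles through bounce-back and momentum exchange on a staircase copy of their surfaces. Schemes of this type are a standard tool for suspensions, but the known convergence theorems do not allow a boundary to move. We prove convergence in three dimensions for the nonlinear BGK scheme with Galilean invariant momentum exchange and equilibrium refilling. The result holds for any number of spheres, as long as the exact solution is smooth and free of contact, with no restriction on the size of the data, the viscosity or the masses. The fluid velocity in $L^2$ and the velocities and positions of the spheres have error $O(h^{1/2})$. The staircase is redrawn at intervals in which a sphere travels at most a fixed, arbitrarily small fraction of the mesh size $h$. The proof builds on the discrete trace estimate that Maeda and Soga devised for Chorin's projection method.

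\medskip
\noindent{\bf Keywords:} lattice Boltzmann method; fluid-structure interaction; moving boundary; momentum exchange; error estimate

\medskip
\noindent{\bf AMS subject classifications:} 65M12; 65M15; 76M28; 74F10; 35Q30
\end{abstract}

\section{Introduction}

We study $K$ rigid balls moving freely in an incompressible viscous fluid on $\T^3=\R^3/\Z^3$:
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
v_t+(v\cdot\nabla)v=\nu\Delta v-\nabla p+f,\quad\nabla\cdot v=0&\mbox{in }\Omega(t),\\[1mm]
v=q_X&\mbox{on }\partial\Omega(t),\\[1mm]
\dot X=U,\quad\displaystyle(\dot q-f_B,\vartheta)_M=\int_{\partial\Omega(t)}\mathcal T\mathbf n\cdot\vartheta_X\,dS&\mbox{for all }\vartheta\in\R^{6K}.
\end{array}\right.
\end{equation}
The $k$-th ball has center $X_k(t)$, radius $a_k$, mass $M_k>0$ and moment of inertia $I_k>0$. The fluid occupies the complement $\Omega(t)$ of the closed balls, $\mathbf n$ points into the fluid, and $\mathcal T=\nu(\nabla v+\nabla v^\top)-pI$. The vector $q=(U_k,W_k)_{k\le K}$ collects the linear and angular velocities, and
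\begin{gather*}
q_X(x):=U_k+W_k\times(x-X_k)\quad\mbox{near the $k$-th ball},\\
(q,\tilde q)_M:=\sum_k\big(M_kU_k\cdot\tilde U_k+I_kW_k\cdot\tilde W_k\big).
\end{gather*}
The forces $f:[0,T]\times\T^3\to\R^3$ and $f_B:[0,T]\to\R^{6K}$ are given and smooth. We call $(v,p,X,q)$ a {\it smooth solution} if it is $C^\infty$ up to the boundary for $0\le t\le T$, and the closed balls remain embedded in $\T^3$ and pairwise disjoint. For the theory of strong solutions of fluid-body systems, see Takahashi \cite{Ta}.

Ladd \cite{La} proposed to solve \eqref{NS} by the lattice Boltzmann method on a fixed uniform grid. Populations are reflected on the grid links cut by a particle, and the particle receives the exchanged momentum. Aidun-Lu-Ding \cite{ALD} removed the fluid that Ladd kept inside the particles, Lowe-Frenkel-Masters \cite{LFM} and Nguyen-Ladd \cite{NL} made the coupling implicit, and Wen et al.\ \cite{Wen} gave a Galilean invariant form of the exchange.

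The convergence theory is much narrower than this practice. Junk-Yong \cite{JYo} established weighted $L^2$-stability of the linear scheme. Junk-Yang \cite{JY1,JY2} deduced convergence for Stokes flows, and for Navier-Stokes flows in periodic domains and in specific fixed bounded domains. Recently, Koike \cite{Ko} obtained the optimal rates for the Stokes equations in a flat channel, and Zhao \cite{Zh} studied mesh-uniform stability of vector schemes with reversible boundaries. Gu et al.\ \cite{Gu} treat a model that is discrete in velocity only. Momentum exchange and the refilling of uncovered nodes were examined through asymptotic expansions by Caiazzo-Junk \cite{CJ} and Caiazzo \cite{Ca}. For a finite element method with a moving disk, convergence was proved in \cite{SSTT}. We know of no convergence proof for a lattice Boltzmann scheme with a moving body, even when the motion is prescribed. The present paper gives one for the coupled nonlinear problem (Theorem \ref{main}).

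Our starting point is the work of Maeda-Soga \cite{MS} on Chorin's projection method. There, too, the exact solution misses the discrete boundary condition by $O(h)$, and summation by parts leaves remainders on a staircase. Their idea is to telescope boundary values along grid lines against a cutoff, which bounds the remainders by interior differences \cite[Lemmas 3.2 and 3.4]{MS}. We use it to control the operation that has no counterpart in a fixed domain, namely the redrawing of the staircase.

In Section 2, we adapt this trace estimate and formulate the scheme. Streaming and the update of the particle velocities together form an orthogonal map, which extends the structure used in \cite{JYo}. Collisions do not control the gradient of the discrete velocity, because of the staggered modes found by Zanetti \cite{Za}. We show that they still control its $L^6$-norm and its boundary values.

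In Section 3, we prove two estimates for the linear scheme in a moving geometry. The first is an energy estimate that admits sources concentrated on the staircase. The second says that the scheme smooths every state, and that the gain survives a redrawing.

In Section 4, we prove the error estimate $O(h^{1/4})$ of \cite{MS} has an analogue of order $O(h^{1/2})$ for \eqref{NS}. In three dimensions this order is critical: an $L^2$-error of size $Ch^{1/2}$ at a single node can make the density vanish. The smoothing estimate excludes such concentration. To compare flows around different positions of the balls, we transport the exact solution to the computed position, as is done in uniqueness proofs such as Glass-Sueur \cite{GS}.

\section{Lattice Boltzmann scheme with moving particles}

\subsection{Calculus on grid}

Let $1/h\in\mathbb N$, and call the points of $h\Z^3/\Z^3$ nodes. Let $\V\subset\{-1,0,1\}^3$ be one of the velocity sets D3Q19 or D3Q27, with its usual weights $w_c>0$ \cite{QHL}. We use only the following facts. The set $\V$ contains $0$, $\pm e^i$ and $\pm e^i\pm e^j$ $(i\ne j)$, it is symmetric with $w_{-c}=w_c$, and
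\begin{equation}\label{mom}
\sum_cw_c=1,\quad\sum_cw_cc_ic_j=\frac{\delta_{ij}}3,\quad\sum_cw_cc_ic_jc_kc_l=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}9.
\end{equation}

Fix $s_0>0$. Centers $Y=(Y_k)$ are {\it separated} if the balls of radii $a_k+7s_0$ around them are embedded and disjoint. Such centers define a {\it map}: the nodes with $|x-Y_k|\le a_k$ for some $k$ are solid, and the others form the set $\Omega_h$ of fluid nodes. A link $(x,c)\in\Omega_h\times\V$ is {\it interior} if $x+hc\in\Omega_h$, and {\it cut} otherwise. The set $\Gamma_h$ of cut links has $O(h^{-2})$ elements. Let $\Sigma_h$ be the set of fluid nodes within distance $\lambda h$ of the spheres, where $\lambda$ is a large constant.

Throughout, $h$ is small, and constants in $\lesssim$ and $O(\cdot)$ do not depend on $h$, the time step or the map. We write $\|\zeta\|_s^s=h^3\sum_{\Omega_h}|\zeta|^s$ and $\|\zeta\|=\|\zeta\|_2$, and $\|\zeta\|_\Sigma$ for the $L^2$-norm over $\Sigma_h$. Then
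\begin{equation}\label{inv}
\|\zeta\|_6\le h^{-1}\|\zeta\|,\qquad\|\zeta\|_3\le h^{-1/2}\|\zeta\|,\qquad\|\zeta\|_\infty\le h^{-1}\|\zeta\|_3.
\end{equation}
A {\it fluid cube} is a grid cube whose eight vertices are fluid nodes. Let $D\zeta(x)$ be the sum of the absolute difference quotients of $\zeta$ along those edges of fluid cubes that end at $x$.

\begin{Lemma}[{\bf Trace and Sobolev inequalities}]\label{trace}
For $\zeta:\Omega_h\to\R$,
$$\|\zeta\|_\Sigma^2\lesssim h\|\zeta\|\big(\|\zeta\|+\|D\zeta\|\big),\qquad\|\zeta\|_6\lesssim\|\zeta\|+\|D\zeta\|.$$
\end{Lemma}
\begin{proof}
We follow the telescoping argument of \cite{MS}. Let $x\in\Omega_h$. If $x$ is within $3s_0$ of the $k$-th ball, choose signs $\epsilon_i$ with $\epsilon_i(x_i-Y_{k,i})\ge0$. Otherwise choose any signs. All nodes in the box with corner $x$ and sides $(s_0+h)\epsilon_ie^i$ are fluid. Hence the points $x^l=x+lh\epsilon_ie^i$, $0\le l\le l^*:=\lfloor s_0/h\rfloor$, are joined by edges of fluid cubes. Telescoping $(1-l/l^*)|\zeta(x^l)|^s$ gives, for $s=2,4$,
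$$|\zeta(x)|^s\lesssim H_i(x):=h\sum_y|\zeta(y)|^{s-1}\big(|\zeta(y)|+D\zeta(y)\big),$$
where $y$ runs over the fluid nodes of the grid line through $x$ parallel to $e^i$. Summation over these lines yields
$$h^2\sum_{\rm lines}H_i\lesssim\|\zeta\|_{2s-2}^{s-1}\big(\|\zeta\|+\|D\zeta\|\big).$$

Each $x\in\Sigma_h$ near the $k$-th ball has $|x_i-Y_{k,i}|\ge a_k/2$ for some $i$, and a line parallel to $e^i$ contains $O(1)$ such nodes. So $s=2$ gives the first inequality. For $s=4$ we have $|\zeta|^6\lesssim(H_1H_2H_3)^{1/2}$. The Loomis-Whitney inequality
$$h^3\sum_x(H_1H_2H_3)^{1/2}\le\prod_{i}\Big(h^2\sum_{\rm lines}H_i\Big)^{1/2}$$
then gives the second, as in Gagliardo's proof of the Sobolev inequality.
\end{proof}

\subsection{Discrete equations}

Let $t_n=nh^2$, and define $\omega\in(0,2)$ by $3\nu=\omega^{-1}-\frac12$. Fix any constants $0<\theta_0<\theta_1$, and take an integer $m$ with
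\begin{equation}\label{scale}
\theta_0\le mh\le\theta_1.
\end{equation}
The indices $jm\le n<(j+1)m$ form the $j$-th {\it window}. During it we use the map of $Y=X^{jm}$, whose fluid set is denoted by $\Omega_h^n$. The unknowns are the populations $F^n_c(x)$ on $\Omega_h^n$, the centers $X^n$ and the velocities $q^n=(U^n,W^n)$. Set
\begin{gather*}
\rho=\sum_cF_c,\qquad u=\frac1h\sum_ccF_c,\qquad Q_c(u)=\frac92(c\cdot u)^2-\frac32|u|^2,\\
F^{\rm eq}_c(\rho,u)=w_c\Big(\rho+3hc\cdot u+\frac{h^2Q_c(u)}\rho\Big).
\end{gather*}
We start from $X^0=X(0)$, $q^0=q(0)$ and $F^0=F^{\rm eq}(1,v(0,\cdot))$. One time step has three parts. In the first two, $X$ stands for $X^n$.

\medskip\noindent{\it Collision.}
\begin{align*}
F^*_c&=F^n_c+\omega\big(F_c^{\rm eq}(\rho^n,u^n)-F^n_c\big)+3h^3w_c\,c\cdot f(t_n,x),\\
q^*&=q^n+h^2f_B(t_n)+h^2\mathcal K(q^n).
\end{align*}
Here $\mathcal K$ is the Galilean correction of \cite{Wen}, evaluated explicitly:
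$$(\mathcal K(q),\vartheta)_M=-6h^2\sum_{(x,c)\in\Gamma_h}w_c\,\big[(c\cdot q_X)(q_X\cdot\vartheta_X)\big](x+hc/2).$$

\noindent{\it Streaming and momentum exchange.}
\begin{align*}
F'_c(x+hc)&=F^*_c(x)&&\mbox{on interior links},\\
F'_{-c}(x)&=F^*_c(x)-3hw_c\,c\cdot(q^*+q')_X(x)&&\mbox{on cut links},\\
(q'-q^*,\vartheta)_M&=h^2\sum_{\Gamma_h}\big(F^*_c(x)+F'_{-c}(x)\big)\,c\cdot\vartheta_X(x)&&\mbox{for all }\vartheta.
\end{align*}
This is Ladd's rule with wall velocity $\frac12(q^*+q')$. Eliminating $F'$ leaves a positive definite $6\times6$ system for each ball.

\medskip\noindent{\it Motion.} Set $X^{n+1}=X^n+h^2U^n$, $q^{n+1}=q'$ and $F^{n+1}=F'$. If $m$ divides $n+1$, redraw the map with $Y=X^{n+1}$, discard the covered nodes, and assign $F^{\rm eq}(1,q^{n+1}_{X^{n+1}}(x))$ to each uncovered node $x$.

\subsection{Streaming and dissipation}Write $F_c=w_c(1+hg_c)$. A {\it state} is a pair $\phi=(g,q)$. Its norm and moments are
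$$\|\phi\|^2=h^3\sum_{x\in\Omega_h}\sum_cw_cg_c(x)^2+3(q,q)_M,\qquad r=\sum_cw_cg_c,\qquad u=\sum_cw_ccg_c,$$
and $\langle\cdot,\cdot\rangle$ is the corresponding inner product. The norms $\|\phi\|_s$ $(s\neq2)$ and $\|\phi\|_\Sigma$ refer to $g$ alone. A function of $(x,c)$ is regarded as a state with $q=0$. The map $\Pi\phi=(r+3c\cdot u,q)$ is an orthogonal projection. Put $\Pp=I-\Pi$ and $A=I-\omega\Pp$, so that
\begin{equation}\label{A}
\|A\phi\|^2=\|\phi\|^2-\omega(2-\omega)\|\Pp\phi\|^2.
\end{equation}
By \eqref{mom}, $\Pi Q(u)=0$ and $\sum_cw_c\,c\otimes c\,Q_c(u)=u\otimes u$. The collision reads
\begin{equation}\label{coll}
\phi^*=A\phi+\omega h\mathcal N(\phi)+h^2\big(3c\cdot f,\;f_B+\mathcal K(q)\big),\qquad\mathcal N(\phi)=\frac{Q(u)}{1+hr}.
\end{equation}

A rigid field has constant component $c\cdot\vartheta_X$ along lines parallel to $c$. Every segment of solid nodes has opposite cut links at its two ends, so $\sum_{\Gamma_h}w_c\,c\cdot\vartheta_X=0$. Streaming is therefore the linear map $\phi'=S_X\phi^*$ defined by
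\begin{align}
g'_c(x+hc)&=g^*_c(x)&&\mbox{on interior links},\label{S1}\\
g'_{-c}(x)&=g^*_c(x)-3c\cdot(q^*+q')_X(x)&&\mbox{on cut links},\label{S2}\\
(q'-q^*,\vartheta)_M&=h^3\sum_{\Gamma_h}w_c\big(g_c^*(x)+g'_{-c}(x)\big)\,c\cdot\vartheta_X(x).\label{S3}
\end{align}
Let $R(g,q)=((g_{-c})_c,-q)$ be the reversal of all velocities.

\begin{Lemma}\label{stream}
Let $|X-Y|\lesssim h$. Then $S_X$ is orthogonal, $S_XR=RS_X^{-1}$, and
$$\|S_X-S_Y\|\lesssim h^{3/2},\qquad\|(S_X-I)(0,q)\|\lesssim h^{1/2}|q|.$$
If $\phi^*,\phi'$ satisfy \eqref{S1}--\eqref{S3} up to defects of total norm $d$, then $\|\phi'-S_X\phi^*\|\lesssim d$.
\end{Lemma}
\begin{proof}
Multiply \eqref{S2} by $h^3w_c(g^*_c+g'_{-c})$, sum, and use \eqref{S3} with $\vartheta=q^*+q'$. The fluid part of the squared norm changes by $-3(q'-q^*,q'+q^*)_M$, which proves orthogonality. The relations are invariant under $(\phi^*,\phi')\mapsto(R\phi',R\phi^*)$, which proves $S_XR=RS_X^{-1}$.

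The map $\vartheta\mapsto(c\cdot\vartheta_X)|_{\Gamma_h}$ and its adjoint have norm $O(h^{1/2})$. Hence the system has the form $(I+O(h^{1/2}))\phi'=(S_0+O(h^{1/2}))\phi^*$, where $S_0$ permutes the populations and fixes $q$. Replacing $X$ by $Y$ changes the two small terms by $O(h^{3/2})$. The remaining assertions follow.
\end{proof}

The next lemma extracts spatial regularity from three consecutive states.

\begin{Lemma}\label{diss}
Let $\phi^0,\phi^1,\phi^2$ be states on one map, with moments $r^k,u^k$ and norms at most $\E$. For centers $X^0,X^1$ within $O(h)$ of $Y$, put $b^k=\Pi\phi^{k+1}-S_{X^k}\Pi\phi^k$ and $b=\|b^0\|+\|b^1\|$. Then
$$h\|u^k\|_6\lesssim h\E+b,\qquad\|u^k\|_\Sigma^2\lesssim\E(h\E+b)\qquad(k=0,1,2).$$
\end{Lemma}
\begin{proof}
Put $\sigma^k=u^k+u^{k+1}$ and $z=u^2-2u^1+u^0$. Each $u^k$ is a fixed linear combination of $\sigma^0,\sigma^1,z$. By Lemma \ref{trace}, it suffices to prove
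$$h\|D\sigma^k_i\|+h\|D|z_i|\|\lesssim b.$$
We have $b_0^k=r^{k+1}-r^k$. On an interior link with $y=x+hc$,
\begin{align}
b^k_c(y)+b^k_{-c}(x)&=b^k_0(x)+b^k_0(y)+3c\cdot\big(\sigma^k(y)-\sigma^k(x)\big),\label{plus}\\
b^k_c(y)-b^k_{-c}(x)&=(r^k+r^{k+1})(y)-(r^k+r^{k+1})(x)\label{minus}\\
&\quad+3c\cdot\big((u^{k+1}-u^k)(x)+(u^{k+1}-u^k)(y)\big).\notag
\end{align}

Extend $\sigma=\sigma^k$ to the solid nodes by $(q^k+q')_{X^k}$, where $q'$ is the particle part of $S_{X^k}\Pi\phi^k$. The quantity $3c\cdot(\sigma(x+hc)-\sigma(x))$ then equals $b^k_{-c}(x)-b_0^k(x)$ on cut links, and it vanishes between solid nodes. Together with \eqref{plus}, this shows that it has norm $O(b)$ on the whole grid.

Take the discrete Fourier transform, and let $\alpha_i$ be the symbol of the forward difference in the direction $e^i$. The choice $c=e^i$ bounds $\alpha_i\hat\sigma_i$. The choice $c=e^i+e^j$ then bounds $\alpha_j\hat\sigma_i+\alpha_i\hat\sigma_j$. Since
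$$|\alpha_j\hat\sigma_i|^2+|\alpha_i\hat\sigma_j|^2\le|\alpha_j\hat\sigma_i+\alpha_i\hat\sigma_j|^2+2|\alpha_i\hat\sigma_i||\alpha_j\hat\sigma_j|,$$
all differences of $\sigma$ have norm $O(b)$.

Next subtract \eqref{minus} for $k=0$ from \eqref{minus} for $k=1$, and use $r^2-r^0=b_0^0+b_0^1$. It follows that $\mu(x,c):=c\cdot(z(x)+z(x+hc))$ has norm $O(b)$ on the interior links. Consider a face of a fluid cube with vertices $x$, $x+he^i$, $x+he^j$, $x+he^i+he^j$, and put
$$\alpha=z_i(x+he^j)-z_i(x),\qquad\beta=z_j(x+he^i)-z_j(x).$$
Its two diagonals give
\begin{align*}
\alpha+\beta&=\mu(x+he^j,e^i)+\mu(x+he^i,e^j)-\mu(x,e^i+e^j),\\
\alpha-\beta&=\mu(x,e^j)-\mu(x,e^i)-\mu(x+he^i,e^j-e^i).
\end{align*}
So $\alpha$ is bounded by the values of $\mu$ on the face. The sums of $z_i$ along the two edges parallel to $e^i$ are themselves values of $\mu$. Therefore the oscillation of $|z_i|$ on the face is bounded by the values of $\mu$ there, and $h\|D|z_i|\|\lesssim b$.
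\end{proof}

\section{Stability of linear scheme}

In this section the centers $X^n$, $n_0\le n\le N$, are given. Here $m$ divides $n_0$ and $t_N\le T$. We assume the following.

\medskip\noindent{\bf Condition A.} {\it All $X^n$ are separated, and $|X^{n+1}-X^n|\lesssim h^2$.}

\medskip
By \eqref{scale}, $|X^n-Y|\lesssim h$ in each window. Put $S^n=S_{X^n}$. Let $\U^n$ be the identity unless $m$ divides $n+1$. In that case $\U^n$ keeps $q$, discards the covered nodes, and assigns $3c\cdot q_{X^{n+1}}(x)$ to the uncovered ones. There are $O(h^{-2})$ of these, so $\|\U^n\phi\|^2\le(1+Ch)\|\phi\|^2$. We consider
\begin{equation}\label{lin}
\phi^{n+1}=\U^nS^n\big(A\phi^n+h\xi^n+h^2\Theta^n\big)+h^2\beta^n,\qquad\Pi\xi^n=0.
\end{equation}

\subsection{Energy estimate}

The source $\Theta^n$ will be large in $L^2$. We measure it in each window by the weaker norm
$$\|\Theta\|_*=\sup_{\phi\ne0}\frac{\langle\Theta,\phi\rangle}{\tn\phi\tn},\qquad\tn\phi\tn=\|\phi\|+h^{-1}\|\Pp\phi\|+h^{-1}\|(I-S_Y)\phi\|.$$
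Note that $\|\Theta\|\lesssim h^{-1}\|\Theta\|_*$.

\begin{Prop}\label{energy}
Suppose that $\max\|\Theta^n\|_*+\sum\|\Theta^{n+1}-\Theta^n\|_*\le\Lambda$ within each window. Put $\ell=h+t_N-t_{n_0}$. Then the solution of \eqref{lin} satisfies
$$\max_{n\le N}\|\phi^n\|^2+h^2\sum_{n\le N}\|u(\phi^n)\|_6^2\lesssim\mathcal I,$$
where
$$\mathcal I:=\|\phi^{n_0}\|^2+\ell\Lambda^2+h^2\sum_{n<N}\|\xi^n\|^2+\Big(h^2\sum_{n<N}\|\beta^n\|\Big)^2.$$
\end{Prop}
\begin{proof}
Let $\E=\max\|\phi^n\|$ and $\hat\phi^n=S^n(A\phi^n+h\xi^n+h^2\Theta^n)$. Orthogonality, \eqref{A} and Young's inequality give, with $\kappa=\omega(2-\omega)/2$,
\begin{equation}\label{step}
\|\hat\phi^n\|^2\le\|\phi^n\|^2-\kappa\|\Pp\phi^n\|^2+2h^2\langle\Theta^n,\phi^n\rangle+Ch^2\big(\|\xi^n\|^2+\Lambda^2\big).
\end{equation}
Moreover, $\|\phi^{n+1}\|^2\le\|\U^n\hat\phi^n\|^2+2h^2\|\beta^n\|\E$.

To treat $\Theta^n$, let $\Phi=h^2\sum\phi^n$, where the sum is over consecutive indices of one window. By Lemma \ref{stream},
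$$(I-S_Y)\phi^n=\phi^n-\hat\phi^n+O\big(\|\Pp\phi^n\|+h\|\xi^n\|+h\Lambda+h^{3/2}\E\big).$$
Except at the last index, $\hat\phi^n=\phi^{n+1}-h^2\beta^n$, so the leading terms telescope. Since $m\lesssim h^{-1}$, we obtain
$$\tn\Phi\tn\lesssim h\E+h\sum\big(\|\Pp\phi^n\|+h\|\xi^n\|+h\Lambda+h^2\|\beta^n\|\big).$$
By Abel summation, the sum of $h^2\langle\Theta^n,\phi^n\rangle$ over a window, or over an initial part of it, is at most $C\Lambda$ times this bound. There are $O(\ell/h)$ windows. Summing \eqref{step} and using Young's inequality again, we find for $n\le N$
$$\|\phi^n\|^2+\frac\kappa2\sum_{k<n}\|\Pp\phi^k\|^2\lesssim\mathcal I+\mathcal I^{1/2}\E+h\sum_{k<n,\ m|k+1}\|\phi^k\|^2.$$
The last sum has $O(1/h)$ terms. Gronwall's lemma gives $\E^2+\sum_{n\le N}\|\Pp\phi^n\|^2\lesssim\mathcal I$.

If $n$ and $n+1$ lie in one window, then
$$\Pi\phi^{n+1}-S^n\Pi\phi^n=-\Pp\phi^{n+1}+S^n\big((1-\omega)\Pp\phi^n+h\xi^n+h^2\Theta^n\big)+h^2\beta^n.$$
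The squared norms of these states sum to $O(\mathcal I)$. With at most two exceptions, each index belongs to a triple of consecutive indices $\le N$ in one window. We apply Lemma \ref{diss} to these triples and \eqref{inv} to the exceptions.
\end{proof}

\subsection{Smoothing}

Inequality \eqref{inv} only gives $h\|\phi\|_6\lesssim\|\phi\|$. We need to improve this by a positive power of $h$ at every time step, including those that follow a redrawing. For a fixed map, put $S=S_Y$, $L=SA$ and
$$\eta(\phi)=\sum_{k=0}^2\|\Pp L^k\phi\|,\qquad\varepsilon(\phi)=\|(I-L^2)\phi\|.$$
Since $L$ is a contraction, $\varepsilon(L\phi)\le\varepsilon(\phi)$.

\begin{Lemma}\label{rough}
If $\|\phi\|\lesssim1$, then $\eta=\eta(\phi)$ and $\varepsilon=\varepsilon(\phi)$ satisfy
$$\eta^2\lesssim\varepsilon,\qquad\varepsilon^2\lesssim\eta,\qquad h\|\phi\|_6\lesssim h+\varepsilon^{1/4},\qquad\|\phi\|_\Sigma^2\lesssim h+\varepsilon^{1/4}.$$
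\end{Lemma}
\begin{proof}
By \eqref{A}, $\eta^2\lesssim\|\phi\|^2-\|L^4\phi\|^2\lesssim\|\phi-L^4\phi\|\le2\varepsilon$.

Let $\phi^k=L^k\phi$ and $r=r(\phi)$. For $k=0,1$ we have $\phi^{k+1}=S\phi^k+O(\eta)$. The population with $c=0$ does not move, so $r(\phi^k)=r+O(\eta)$ for $k\le2$. Consequently $R\phi^k=2r-\phi^k+O(\eta)$. Insert this into
$$SR\phi^1=RS^{-1}\phi^1=R\phi^0+O(\eta)$$
to get
\begin{equation}\label{two}
\phi^2-\phi^0=2(S-I)r+O(\eta).
\end{equation}
The inner product of the left side with $r$ is $O(\eta)$. Since $S$ is orthogonal,
$$\|(S-I)r\|^2=-2\langle(S-I)r,r\rangle\lesssim\eta.$$
With \eqref{two}, this gives $\varepsilon^2\lesssim\eta$. By \eqref{S1}, it also gives $h\|Dr\|\lesssim\eta^{1/2}\lesssim\varepsilon^{1/4}$.

The last two assertions now follow by applying Lemma \ref{trace} to $r$, Lemma \ref{diss} with $b\lesssim\eta$ to $u$, and \eqref{inv} to $\Pp\phi$.
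\end{proof}

\begin{Prop}\label{smooth}
Let $\phi^n$ solve \eqref{lin} with $\xi=\Theta=\beta=0$. Then
$$h\|\phi^n\|_6\lesssim h^{1/128}\|\phi^{n_0}\|\qquad\mbox{for }n_0+m\le n<n_0+2m.$$
\end{Prop}
\begin{proof}
Let $\phi=\phi^{n_0}$ have norm $1$. Let $L,\varepsilon$ belong to the first map and $\tilde L,\tilde\varepsilon$ to the second, and let $\U$ be the redrawing between them. By Lemma \ref{stream},
$$\phi^n=\tilde L^{\,n-n_0-m}\,\U L^m\phi+O(mh^{3/2}).$$
By \eqref{inv}, the remainder contributes $O(h^{1/2})$ to $h\|\phi^n\|_6$.

Identity \eqref{A} gives $\sum_k\eta(L^k\phi)^2\lesssim1$, so $\eta(L^k\phi)\lesssim h^{1/2}$ for some $k\le m$. By Lemma \ref{rough} and the monotonicity of $\varepsilon$, the state $\chi=L^m\phi$ satisfies
$$\varepsilon(\chi)\lesssim h^{1/4},\qquad\|\chi\|_\Sigma\lesssim h^{1/32}.$$

Split $\chi$ into its particle part, its part on $\Sigma_h$, and the rest $\chi'$. For $\lambda$ large, $\chi'$ does not reach either staircase in two steps. Hence $\U\chi'=\chi'$ and $\tilde\varepsilon(\chi')=\varepsilon(\chi')$. The part on $\Sigma_h$ contributes $O(\|\chi\|_\Sigma)$ to both $\varepsilon(\chi)$ and $\tilde\varepsilon(\U\chi)$. By Lemma \ref{stream} and the definition of $\U$, the particle part contributes $O(h^{1/2})$ to both. Thus
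$$\tilde\varepsilon(\U\chi)\lesssim\varepsilon(\chi)+\|\chi\|_\Sigma+h^{1/2}\lesssim h^{1/32}.$$
This bound persists under $\tilde L$, and Lemma \ref{rough} finishes the proof.
\end{proof}

\section{Error estimate in $C^\infty$-class}

We now state the main result. In it, $v$ is extended into the balls by their rigid motion.

\begin{Thm}\label{main}
Let $(v,p,X,q)$ be a smooth solution of \eqref{NS} on $[0,T]$, and let $\theta_1>\theta_0>0$. There are $h_0,C>0$ such that the following holds for $h\le h_0$ and every $m$ satisfying \eqref{scale}. The scheme of Subsection 2.2 is well defined for $t_n\le T$, all its populations $F^n_c$ are positive, and
$$\|u^n-v(t_n)\|+\Big\|\frac{\rho^n-1}h\Big\|+|q^n-q(t_n)|+|X^n-X(t_n)|\le Ch^{1/2},$$
where the norms are taken over $\Omega_h^n$.
\end{Thm}

\noindent{\bf Remark.} {\it The constant $\theta_1$ may be arbitrarily small, so the map need lag behind the particles by only a small fraction of a cell. The lower bound in \eqref{scale} is used, however, and redrawing at every step is not covered. We do not claim that the order $1/2$ is optimal.}

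\medskip
We compare the scheme with a Chapman-Enskog expansion of the exact solution, shifted to the computed centers. Choose $s_0$ so that the exact balls remain embedded and disjoint when enlarged by $8s_0$.

Near the $k$-th ball put $y=x-X_k(t)$ and $v'(t,y)=(v-q_X)(t,x)$. This field is divergence free and vanishes for $|y|=a_k$. For $a_k\le|y|\le a_k+3s_0$, define
$$\psi_k(t,y)=\int_{a_k/|y|}^1s\,v'(t,sy)\times y\,ds.$$
The curl of the integrand is $\partial_s(s^2v'(t,sy))$, and $v'$ vanishes at the lower limit. Therefore
\begin{equation}\label{pot}
\curl\psi_k=v',\qquad\psi_k=0\mbox{ and }\nabla\psi_k=0\mbox{ on }|y|=a_k.
\end{equation}
Extend $\psi_k$ and $p$ smoothly into the balls. Let $v^0$ be the smooth extension of $v$ by $q_X+\curl\psi_k$. Near the $k$-th ball, $v^0=\curl\Psi_k$ with
$$\Psi_k=\psi_k+\tfrac12U_k\times y-\tfrac12|y|^2W_k.$$
Let $\chi_k(y)$ be a smooth cutoff equal to $1$ for $|y|\le a_k+s_0$ and to $0$ for $|y|\ge a_k+2s_0$. For small $\delta=(\delta_k)\in\R^{3K}$, set
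$$v^\delta=v^0+\sum_k\curl\big[\chi_k(y)\big(\Psi_k(t,y-\delta_k)-\Psi_k(t,y)\big)\big].$$
This field is divergence free and smooth in $(t,x,\delta)$. Near the $k$-th ball it equals $v^0(t,x-\delta_k)$.

Put $\delta^n=X^n-X(t_n)$ and $\partial_c=c\cdot\nabla$, and define
\begin{equation}\label{G}
\begin{gathered}
V_c=3c\cdot v^\delta,\qquad Z_c=3p+Q_c(v^\delta)-3\nu\partial_cV_c,\\
G^n=\Big(V+hZ-\frac h2\partial_cV,\;q\Big)\Big|_{t=t_n,\ \delta=\delta^n}.
\end{gathered}
\end{equation}
The function $V$ is odd in $c$, while $Z$ and $\partial_cV$ are even. We shall estimate
$$e^n=(g^n,q^n)-G^n,\qquad\E_n=\max_{k\le n}\|e^k\|.$$

\subsection{Estimates on boundary}

The main consistency error lies on the cut links. For a vector field $\psi$ defined near the spheres of a map, put
$$\gamma(x,c)=3c\cdot\big(\curl\psi(x)+\curl\psi(x+hc)\big).$$
Define a state $B[\psi]$ by
\begin{equation}\label{B}
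\langle B[\psi],(g,q)\rangle=h^3\sum_{\Gamma_h}w_c\,\gamma(x,c)\big(g_c(x)-3c\cdot q_Y(x)\big).
\end{equation}
The next lemma plays the role of \cite[Lemma 3.2]{MS}. A direct bound on the term containing the density would give only $O(1)$, so we first move that term to the interior links.

\begin{Lemma}\label{bdry}
Suppose that $|\psi|\lesssim h^2$, $|\nabla\psi|\lesssim h$ and $|\nabla^3\psi|\lesssim1$ within distance $4h$ of the spheres. Then $\|h^{-2}B[\psi]\|_*\lesssim h^{1/2}$.
\end{Lemma}
\begin{proof}
Let $\phi=(g,q)$ satisfy $\tn\phi\tn=1$. Then $b=(I-S_Y)\Pi\phi$ has norm $O(h)$. Denote its particle part by $q(b)$. On interior and cut links, respectively,
\begin{align*}
b_c(x+hc)-b_{-c}(x)&=2\big(r(x+hc)-r(x)\big),\\
b_{-c}(x)&=-6c\cdot(u-q_Y)(x)-3c\cdot q(b)_Y(x).
\end{align*}
So the differences of $r$ on interior links, and $c\cdot(u-q_Y)$ on cut links, have norm $O(h)$.

In \eqref{B}, write $g_c-3c\cdot q_Y=r+3c\cdot(u-q_Y)+(\Pp\phi)_c$. Since $\gamma$ has norm $O(h^{3/2})$ on $\Gamma_h$, the last two terms contribute $O(h^{5/2})$.

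For the first term, introduce the commuting operators
$$\mathcal D_i\zeta(x)=\frac3h\sum_cw_cc_i\,\zeta(x+hc)$$
on the whole grid. Let $\psi_h$ equal $\psi$ at the nodes within $4h$ of the spheres, and $0$ elsewhere. Put $v_h=\mathcal D\times\psi_h$. Then $\mathcal D\cdot v_h=0$, and $v_h=O(h)$ is supported on $O(h^{-2})$ nodes. By \eqref{mom}, $v_h=\curl\psi+O(h^2)$ at both ends of each cut link.

The flux $J(x,c)=3w_c\,c\cdot(v_h(x)+v_h(x+hc))$ satisfies $\sum_cJ(x,c)=0$ and $J(x+hc,-c)=-J(x,c)$. Multiplying the first identity by $r(x)$ and summing over $\Omega_h$, we get
$$h^3\sum_{\Gamma_h}J(x,c)\,r(x)=\frac{h^3}2\sum_{\rm interior}J(x,c)\big(r(x+hc)-r(x)\big)=O(h^{3/2}\cdot h).$$
Replacing $J$ by $w_c\gamma$ on the left costs $O(h^{5/2}\|r\|)$. Hence $\langle B[\psi],\phi\rangle=O(h^{5/2})$.
\end{proof}

We also need a discrete Gauss formula. Let $H_c(x)$ be odd in $c$ and bounded in $C^2$ near the balls. Sum $h^2w_c(H_c(x+hc)-H_c(x))$ over $c$ and over the solid nodes. Telescoping gives $-2h^2\sum_{\Gamma_h}w_cH_c(x)+O(h)$. The same sum is also a Riemann sum for the integral of $\sum_cw_c\partial_cH_c$ over the balls. Hence, for $|X-Y|\lesssim h$,
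\begin{equation}\label{gauss}
2h^2\sum_{\Gamma_h}w_cH_c(x)=-\sum_k\int_{|x-X_k|=a_k}\sum_cw_c(c\cdot\mathbf n)H_c\,dS+O(h).
\end{equation}

\subsection{Equation for the error}

\begin{Lemma}\label{err}
Let $t_N\le T$, and suppose that
\begin{equation}\label{boot}
\|e^n\|\le h^{1/4},\qquad\|e^n\|_3\le h^{1/300}\qquad(n<N).
\end{equation}
Then the scheme is defined up to step $N$, and Condition A holds. The error satisfies \eqref{lin} with $\Lambda\lesssim h^{1/2}$ and $\xi=\xi_1+\xi_2$, where $\Pi\xi_1=\Pi\xi_2=0$ and
$$\|\xi_1^n\|\lesssim h+\E_n,\qquad|\xi_2^n|\lesssim|u(e^n)|^2,\qquad\|\beta^n\|\lesssim h^{1/2}+\E_n+h^{-1/2}\mathbf 1_{m|n+1}.$$
\end{Lemma}
\begin{proof}
By \eqref{inv} and \eqref{boot}, $h\|g^n\|_\infty=o(1)$, so $\rho^n\ge1/2$. Also,
\begin{equation}\label{delta}
|\delta^{n+1}-\delta^n|\lesssim h^2(\E_n+h^2),\qquad|\delta^{n+1}|\lesssim\E_n+h^2.
\end{equation}
This proves the first two assertions. Fix $n<N$. Below, $V$ and $Z$ are evaluated at $(t_n,\delta^n)$, and $G^{n+1}$ is first restricted to the map of step $n$.

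\medskip\noindent{\it Free streaming.} We have $r(G^n)=3hp$, $u(G^n)=v^\delta$ and $\Pp G^n=h(Q(v^\delta)-\omega^{-1}\partial_cV)$. So the collision \eqref{coll} takes $G^n$ to a state $(G^*,q^*)$ with
$$G^*=V+hZ+\tfrac h2\partial_cV+3h^2c\cdot f+O(h^3).$$
On all links, define $\hat G_c(x)$ as the value of the formula for $G_c^{n+1}$ at $x+hc$. Give $\hat G$ the particle part $q^*$. Taylor's formula and \eqref{delta} yield
\begin{equation}\label{free}
\hat G_c=G^*_c+h^2P_c+O(h^3+h^2\E_n),\qquad P=\partial_tV+\partial_cZ-3c\cdot f.
\end{equation}
The function $P$ is bounded and odd in $c$, so $r(P)=0$. By \eqref{mom},
$$u(P)=\partial_tv^\delta+(v^\delta\cdot\nabla)v^\delta+\nabla p-\nu\Delta v^\delta-f.$$
This vanishes for $\delta=0$ and $x\in\Omega(t_n)$. Every fluid node lies within $O(h+|\delta^n|)$ of $\Omega(t_n)$. Hence $\Pi P=O(h+\E_n)$.

\medskip\noindent{\it Cut links.} The pair $(\hat G,G^{n+1})$ satisfies \eqref{S1} exactly. Put $\psi^n(x)=\psi_k(t_n,x-X^n_k)$ near the $k$-th ball, so that $v^\delta-q(t_n)_{X^n}=\curl\psi^n$ there. By \eqref{G},
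$$G^{n+1}_{-c}(x)-\hat G_c(x)=-V_c(x)-V_c(x+hc)+O(h^2).$$
The defect in \eqref{S2} is therefore $-\gamma+O(h^2)$, where $\gamma=O(h)$ is the function associated with $\psi^n$.

\medskip\noindent{\it Newton's law.} Similarly, $\hat G_c(x)+G^{n+1}_{-c}(x)=2hZ_c(x)+O(h^2)$. We apply \eqref{gauss} to $H_c=Z_c\,c\cdot\vartheta_{X^n}$ and to $H_c=3(c\cdot q_{X^n})(q_{X^n}\cdot\vartheta_{X^n})$, and translate the spheres back by $\delta^n$. For $|\vartheta|\le1$, with $X=X(t_n)$ and $q=q(t_n)$ on the right, this gives
\begin{align*}
2h^2\sum_{\Gamma_h}w_cZ_c\,c\cdot\vartheta_{X^n}&=\int_{\partial\Omega(t_n)}(\mathcal T-q_X\otimes q_X)\mathbf n\cdot\vartheta_X\,dS+O(h+|\delta^n|),\\
(\mathcal K(q),\vartheta)_M&=\int_{\partial\Omega(t_n)}(q_X\otimes q_X)\mathbf n\cdot\vartheta_X\,dS+O(h).
\end{align*}
The convective terms cancel when these are added. By \eqref{NS}, the defect in \eqref{S3} is $O(h^3+h^2\E_n)$.

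\medskip\noindent{\it Conclusion.} Replace $\hat G$ by $\hat G-B[\psi^n]$. The particle part of $B[\psi^n]$ is $O(h^2)$, so the defect in \eqref{S2} becomes $O(h^2)$ on each cut link. The defect in \eqref{S3} changes by
$$h^3\sum_{\Gamma_h}w_c\gamma\,c\cdot(\vartheta_{X^n}-\vartheta_Y)=O(h^3).$$
Lemma \ref{stream} now gives, in the norm of states,
$$G^{n+1}=S^n\big(\hat G-B[\psi^n]\big)+O(h^{5/2}+h^2\E_n).$$
Subtract this from the scheme, and use \eqref{free} and the local Lipschitz continuity of $\mathcal K$. Before any redrawing, the new error is
$$S^n(Ae^n+h\xi^n+h^2\Theta^n)+O(h^{5/2}+h^2\E_n),$$
where
$$\Theta^n=h^{-2}B[\psi^n],\qquad\xi^n=\omega\big(\mathcal N(G^n+e^n)-\mathcal N(G^n)\big)-h\Pp P.$$
Put $\xi_2^n=\omega Q(u(e^n))/\rho^n$. Since $G^n$ is bounded and $\rho^n\ge1/2$, the rest $\xi_1^n$ is pointwise $O(h+|e^n|)$.

Suppose that the map is redrawn. The velocity $q^{n+1}$ is bounded, because $S^n$ is orthogonal and the state after collision has bounded norm. At an uncovered node, $g^{n+1}=3c\cdot q^{n+1}_{X^{n+1}}+O(h)$ and $G^{n+1}=3c\cdot q(t_{n+1})_{X^{n+1}}+O(h)$. So the error is transformed by $\U^n$, up to a state of norm $O(h^{3/2})$. This proves the bound on $\beta^n$.

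Finally, \eqref{pot} and $|X^n-Y|\lesssim h$ show that $\psi^n$ satisfies the assumptions of Lemma \ref{bdry}. So does $h^{-1}(\psi^{n+1}-\psi^n)$ within a window, because its arguments move by $O(h^2)$ and $\partial_t\psi_k$, $\nabla\psi_k$ vanish on the sphere. Hence $\|\Theta^n\|_*\lesssim h^{1/2}$ and $\|\Theta^{n+1}-\Theta^n\|_*\lesssim h^{3/2}$. Since $mh\lesssim1$, we get $\Lambda\lesssim h^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We prove \eqref{boot} by induction. Initially $e^0=O(h)$ pointwise. Assume \eqref{boot} for $n<N$. None of the constants below depends on $N$. We use H\"older's inequality in the form $\|u\|_4^4\le\|u\|_3^2\|u\|_6^2$.

\medskip\noindent{\it Step 1: the $L^2$-bound.} By \eqref{boot}, $\|\xi_2^k\|^2\lesssim h^{1/150}\|u(e^k)\|_6^2$. Proposition \ref{energy} and Lemma \ref{err} give, for $n\le N$,
$$\E_n^2+h^2\sum_{k\le n}\|u(e^k)\|_6^2\lesssim h+h^2\sum_{k<n}\E_k^2+h^{1/150}\,h^2\sum_{k<n}\|u(e^k)\|_6^2.$$
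For small $h$ the last term is absorbed. Gronwall's lemma then yields
\begin{equation}\label{L2}
\E_N\lesssim h^{1/2}.
\end{equation}

\noindent{\it Step 2: the linear part does not concentrate.} Keep the computed centers and the sources of Lemma \ref{err} fixed, and split $e=e_1+e_2$. Here $e_1$ solves \eqref{lin} with initial value $e^0$ and sources $\xi_1,\Theta,\beta$. The part $e_2$ solves it with initial value $0$ and the single source $\xi_2$. By \eqref{L2} and Proposition \ref{energy},
\begin{equation}\label{e1}
\max_{n\le N}\|e_1^n\|^2+h^2\sum_{n\le N}\|u(e_1^n)\|_6^2\lesssim h.
\end{equation}

Let $n\le N$ lie in the $j$-th window. If $j=0$, Proposition \ref{energy} with $\ell\lesssim h$ gives $\|e_1^n\|\lesssim h$. If $j\ge1$, write $e_1^n$ as the free evolution of $e_1^{(j-1)m}$ plus the response to the sources since that step. The response has norm $O(h)$, again by Proposition \ref{energy} with $\ell\lesssim h$. The free evolution is covered by Proposition \ref{smooth}. In both cases, \eqref{inv} and \eqref{e1} give $h\|e_1^n\|_6\lesssim h^{1/2+1/128}$. Therefore
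\begin{equation}\label{e13}
\|e_1^n\|_3\lesssim\|e_1^n\|^{1/2}\|e_1^n\|_6^{1/2}\lesssim h^{1/256}.
\end{equation}

\noindent{\it Step 3: the nonlinear part is subcritical.} Put
$$y_n=\max_{k\le n}\|e_2^k\|^2+h^2\sum_{k\le n}\|u(e_2^k)\|_6^2.$$
By \eqref{e13} and \eqref{inv},
$$\|\xi_2^k\|^2\lesssim h^{1/128}\|u(e_1^k)\|_6^2+h^{-1}\|e_2^k\|^2\|u(e_2^k)\|_6^2.$$
Proposition \ref{energy} and \eqref{e1} give
$$y_0=0,\qquad y_n\le C_1h^{1+1/128}+C_1h^{-1}y_{n-1}^2\qquad(1\le n\le N).$$
If $4C_1^2h^{1/128}\le1$, it follows successively that $y_n\le2C_1h^{1+1/128}$. Hence, by \eqref{inv}, $\|e_2^N\|_3\lesssim h^{1/256}$.

\medskip
We have shown that $\|e^N\|\le Ch^{1/2}$ and $\|e^N\|_3\le Ch^{1/256}$. For small $h$ these bounds imply \eqref{boot} at step $N$, and the induction is complete.

By \eqref{inv}, $h\|g^n\|_\infty\to0$ uniformly in $n$, so the populations are positive. By \eqref{delta} and \eqref{L2}, $|\delta^n|\lesssim h^{1/2}$. On $\Omega_h^n$ we have $r(G^n)=O(h)$ and $u(G^n)=v(t_n)+O(h+|\delta^n|)$. The asserted estimate thus follows from \eqref{L2}. \qed

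\end{document}
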